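\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{{\mathcal F}}
\newcommand{\oF}{\overline{\mathcal F}}
\newcommand{\whF}{{\widehat{\mathcal F}}}
\newcommand{\whM}{{\widehat M}}
\newcommand{\whN}{{\widehat N}}
\newcommand{\whS}{{\widehat\Sigma}}
\newcommand{\mfa}{{\mathfrak a}}
\newcommand{\mfb}{{\mathfrak b}}
\newcommand{\soq}{{\mathfrak{so}(q)}}
\newcommand{\SOq}{{\mathbf{SO}(q)}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Localization for Killing Foliations on a Transversal}
\author{Claude}
\date{Autonomous unpublished manuscript}

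\begin{abstract}
We give a short proof of T\"oben's Atiyah-Bott-Berline-Vergne-type localization formula for transversely oriented Killing foliations on complete manifolds with compact space of leaf closures. The transverse integral of a basic form is written as an ordinary integral over a transversal against a cut-off function, and the formula follows from a Gaussian limit in local coordinates. Neither a Thom isomorphism nor a Borel-type localization theorem is used.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
The characteristic numbers of a compact oriented Riemannian manifold can be read off at the zeros of a Killing field. This discovery of Bott (\cite{Bott}) was explained by Berline and Vergne (\cite{BV}) and by Atiyah and Bott (\cite{AB}) as an instance of a localization formula for equivariantly closed forms. Atiyah and Bott deduce the formula from the Thom isomorphism and Borel's localization theorem, whereas Bismut (\cite{Bismut}) obtains it as a limit of Gaussian integrals. T\"oben (\cite{Toeben}) carried the first argument over to Killing foliations. We show that the second one leads to a much shorter proof of his theorem.

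Let $\F$ be a transversely oriented Killing foliation of codimension $q$ on a connected manifold $M$, complete for a bundle-like metric, and assume that the space $M/\oF$ of leaf closures is compact. The structural Killing algebra $\mfa$ acts transversely, and its fixed set is the union $C$ of the closed leaves. The components $C_i$ of $C$ have orbifold leaf spaces $C_i/\F$, and their normal bundles have equivariant basic Euler forms $e_\mfa(\nu C_i)$ (Section \ref{sec:Molino}). Let $\int_\F$ be Sergiescu's transverse integral and let $c_i$ be the constants of \cite{Toeben} (Section \ref{sec:integration}). We prove the following two results of \cite[Section 7]{Toeben}.

\begin{thm*}[ABBV-type localization formula]
Every closed equivariant basic form $\omega$ satisfies
$$
\int_\F\omega=\sum_i c_i\int_{C_i/\F}\frac{i^*_{C_i}\omega}{e_\mfa(\nu C_i)}.
$$
\end{thm*}

\begin{thm*}
Suppose that $q$ is even and that the closed leaves $L_i$ are isolated. Let $\Delta_i$ be the list of weights of $\mfa$ at $L_i$. Then the basic characteristic number of an invariant polynomial $p$ of degree $q/2$ on $\soq$ is
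$$
\int_\F p(\Omega)=\sum_i(-1)^{q/2}c_i\,\frac{p(L_X)|_{L_i}}{\prod_{\alpha\in\Delta_i}\alpha(X)}.
$$
\end{thm*}

On a simply connected manifold every Riemannian foliation is Killing and transversely orientable, so this case is included.

The earlier proofs that we know follow Atiyah and Bott. The one in \cite{Toeben} establishes a basic Thom isomorphism by means of good saturated covers, the structure of Lie foliations and a spectral sequence. It then makes this isomorphism equivariant, compares it with $\int_\F$, and combines it with the Borel-type theorem of \cite{GT}. Goertsches, Nozawa and T\"oben (\cite{GNT}) replace $\int_\F$ by integration against a relatively closed form, which makes the constants explicit, and again use the Thom isomorphism and the Borel-type theorem. Lin and Sjamaar (\cite{LS}) treat more general transverse actions, which we do not consider. They prove a Borel-type theorem for these actions and rely on their Thom isomorphism \cite{LSThom}.

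Our proof computes no cohomology. From foliation theory it takes only the structure results that are needed to state the formula. The obstacle to a direct argument is that $\int_\F$ is defined on Molino's basic manifold, on which $\mfa$ acts trivially. We remove it by constructing one compactly supported function $\chi$ on a complete transversal $\Sigma$ such that
$$
\int_\F\beta=\int_\Sigma\chi\beta,\qquad
c_i\int_{C_i/\F}\beta=\int_{\Sigma\cap C_i}\chi\beta
$$
for basic forms $\beta$ on $M$ and on $C_i$, respectively. On $\Sigma$ the algebra $\mfa$ acts by ordinary Killing fields. The function $\chi$ need not be invariant, but this does no harm: Bismut's limit holds for arbitrary compactly supported forms, and can therefore be checked in a coordinate chart.

Both ingredients have a history. The deformation used in Section \ref{sec:localization} and the limit in Section \ref{sec:Gauss} are due to Bismut (\cite{Bismut}; compare \cite[Chapter 7]{BGV}). We prove them in full. Compactly supported forms on a transversal were used by Haefliger (\cite{Haefliger}). Cut-off functions are a standard tool for proper groupoids (see \cite{CM}), and Gorokhovsky and Lott (\cite{GL}) use them in the index theory of Riemannian foliations. What we add is the observation that a single cut-off function computes both sides of the localization formula, constants included.

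In Section \ref{sec:Molino} we recall Molino's theory and describe the action near the closed leaves. In Section \ref{sec:integration} we construct $\chi$. Section \ref{sec:Gauss} contains the Gaussian limit, and in Section \ref{sec:localization} we prove the two theorems.

\section{Killing foliations and the Molino bundle}\label{sec:Molino}
Throughout, $(M,\F)$ is as in the introduction. We write $g$ for the transverse metric, $\nabla$ for the transverse Levi-Civita connection on $\nu\F=TM/T\F$, and $\Omega$ for its curvature.

\subsection{Molino's structure theory}
Let $K=\SOq$ and let $\pi:\whM\to M$ be the bundle of oriented orthonormal frames of $\nu\F$, with its lifted foliation $\whF$. The connection form $\omega_\F$ and the fundamental form $\theta_\F$ are $\whF$-basic, and their components form a coframe of $\nu\whF$. The foliation is called Killing if its Molino sheaf is constant, and $\mfa$ is then the algebra of global sections of this sheaf. We use these notions only through the following theorem, see \cite[Chapters 4 and 5]{Molino} and, for complete manifolds, \cite[Section 4]{GT}.

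\begin{thm}[Molino]\label{thm:Molino}
\mbox{}
\begin{enumerate}
\item The leaf closures of $\whF$ are the fibers of a $K$-equivariant fiber bundle $\rho:\whM\to W$, and $W/K=M/\oF$.
\item The algebra $\mfa$ is abelian and acts on $(M,\F)$ by transverse Killing fields $X^*$, $X\in\mfa$. Their natural lifts to $\whM$, also written $X^*$, preserve $\omega_\F$ and $\theta_\F$. At each point of $\whM$ the map $X\mapsto X^*$ is an isomorphism from $\mfa$ onto $\ker d\rho/T\whF$.
\item The closure of the leaf through $x\in M$ is an embedded submanifold whose tangent space modulo $T_x\F$ is $\mfa\cdot x=\{X^*(x)\mid X\in\mfa\}$.
\end{enumerate}
\end{thm}

By (1) the basic manifold $W$ is compact. By (3) the set $C$ is the common zero set of the fields $X^*$. We put $L_X=-\nabla X^*$. This is a skew-symmetric endomorphism of $\nu\F$, and as for any Killing field
\begin{equation}\label{eq:Killing}
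\nabla L_X=\iota_X\Omega .
\end{equation}

An {\em equivariant basic form} is a polynomial map $\omega$ from $\mfa$ to the $\mfa$-invariant basic forms. It is {\em closed} if $d_X(\omega(X))=0$ for all $X$, where $d_X=d-\iota_{X^*}$.

We fix a complete transversal $j:\Sigma\to M$, that is, a disjoint union of countably many transverse $q$-discs meeting every leaf. It is an oriented Riemannian manifold on which the $X^*$ induce commuting Killing fields. Basic forms pull back to $\Sigma$, compatibly with $d_X$, and we omit $j^*$ from the notation. For a saturated set $N\subset M$ we write $\Sigma_N=j^{-1}(N)$.

\subsection{Closed leaves}\label{sec:closed}
In normal coordinates at a point of $\Sigma_C$ the field $X^*$ is the linear field $y\mapsto -L_Xy$. The $L_X$ commute, so $\Sigma_C$ is locally their common kernel, and the orthogonal complement of this kernel splits into planes on which $\mfa$ acts with nonzero weights. Hence $C$ is a closed saturated submanifold and $\Sigma_C$ is totally geodesic. As $M/\oF$ is compact, $C$ has finitely many components $C_i$.

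By \eqref{eq:Killing}, $L_X$ is parallel along $C_i$. Therefore the weights are constant along $C_i$, and an $L_X$ that is invertible on the normal bundle $\nu C_i$ orients this bundle. We fix an orientation of $\nu C_i$ and give $\F|C_i$ the transverse orientation for which $\nu\F=(TC_i/T\F)\oplus\nu C_i$ as oriented bundles. If $C_i$ is a single leaf we take the orientation of $\nu\F$ on $\nu C_i$.

Let $2m$ be the rank of $\nu C_i$ and $\Omega^\perp$ its curvature. The {\em equivariant basic Euler form} is
$$
e_\mfa(\nu C_i)(X)=\Pf\left(\frac{\Omega^\perp+L_X}{2\pi}\right),
\qquad\text{where }\Pf\begin{pmatrix}0&a\\-a&0\end{pmatrix}=a.
$$
We normalize the weights $\Delta_i=(\alpha_1,\dots,\alpha_m)$ by $L_Xe_{2a-1}=2\pi\alpha_a(X)e_{2a}$ in a suitable oriented orthonormal basis. The component of degree zero of $e_\mfa(\nu C_i)$ is then the nonzero polynomial $(-1)^m\prod_{\alpha\in\Delta_i}\alpha$. So $e_\mfa(\nu C_i)$ has an inverse, a basic form on $C_i$ depending rationally on $X$.

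The foliation $\F|C_i$ is a complete Riemannian foliation with closed leaves. Its leaf space is therefore an orbifold, whose charts are small discs in $\Sigma_{C_i}$ modulo finite holonomy groups (\cite{Reinhart}). Call a leaf {\em regular} if it has no holonomy in $C_i$. Since the orbifold is connected and oriented, its singular set has codimension at least two. Thus the regular leaves form a connected open manifold $B_i\subset C_i/\F$ of full measure, and $\int_{C_i/\F}$ is the integral over $B_i$.

\begin{lemma}\label{lem:generic}
For every compact set $Q\subset\Sigma$ there are an open neighborhood $\Sigma'$ of $Q$ and finitely many proper subspaces of $\mfa$ such that, for $X$ outside these subspaces, the zero set of $X^*$ in $\Sigma'$ is $\Sigma'\cap\Sigma_C$.
\end{lemma}
\begin{proof}
By compactness we may assume $Q=\{x\}$. If $x\in\Sigma_C$, take a normal coordinate ball and the kernels of the weights.

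Otherwise $\mfa_x=\{X\mid X^*(x)=0\}$ is a proper subspace. Let $\mfb$ be a complement of it, and let $S$ be the exponential image of a small ball in $(\mfa\cdot x)^\perp$. For $Y\in\mfa_x$ the flow of $Y^*$ fixes $x$ and, $\mfa$ being abelian, preserves $\mfa\cdot x$. Hence $Y^*$ is tangent to $S$. If the ball is small, evaluation at any $y\in S$ maps $\mfb$ isomorphically onto a complement of $T_yS$. So for $X\notin\mfa_x$ the field $X^*$ has no zero on $S$. The local flows of $\mfb$ preserve $X^*$ and sweep $S$ over a neighborhood $\Sigma'$ of $x$, on which $X^*$ has no zero either.
\end{proof}

\section{Transverse integration and the cut-off function}\label{sec:integration}
We recall the integral of \cite{Sergiescu} in the form used in \cite[Section 5]{Toeben}, and apply the same definition to three kinds of submanifolds at once. In this section $N$ is either $M$, or a component $C_i$, or a single closed leaf. Let $n$ be the codimension of $\F$ in $N$ and $\vol_N$ the transverse volume form, with $\vol_N=1$ for a leaf. The submanifold $\whN=\pi^{-1}(N)$ is closed and saturated, hence a union of fibers of $\rho$. So $W_N=\rho(\whN)$ is a compact submanifold of $W$.

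Fix a volume element $\nu_\mfa$ on $\mfa$ and a basis $X_1,\dots,X_k$ of volume one, and put $\iota_{\mathbf X}=\iota_{X_k^*}\cdots\iota_{X_1^*}$. Let $\nu_\pi$ be the pull-back by $\omega_\F$ of a volume element of $\soq$ that gives $K$ volume one.

For a basic form $\beta$ on $N$ the form $\pi^*\beta\wedge\nu_\pi$ is $\mfa$-invariant. Indeed, $\nu_\pi$ is invariant by Theorem \ref{thm:Molino}(2). If $N\subset C$, then $\mfa$ acts trivially on $N$. If $N=M$, the coefficients of $\pi^*\beta$ with respect to the invariant form $\theta_\F$ are basic functions, and so are constant on the fibers of $\rho$. It follows that $\iota_{\mathbf X}(\pi^*\beta\wedge\nu_\pi)$ is horizontal and invariant along these connected fibers. It is thus the pull-back of a form $\rho_\#(\pi^*\beta\wedge\nu_\pi)$ on $W_N$. For $\beta=\vol_N$ this is a nowhere vanishing top form, which we use to orient $W_N$. We define
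$$
I_N(\beta)=\int_{W_N}\rho_\#(\pi^*\beta\wedge\nu_\pi).
$$
Only the component of $\beta$ of degree $n$ contributes.

The {\em transverse integral} is $\int_\F=I_M$. On equivariant forms it is applied for each $X$ separately. For a closed leaf $L$ the manifold $W_L$ is a $K$-orbit, and we put
$$
c(L)=I_L(1)=\int_{W_L}\rho_\#\nu_\pi>0 .
$$
The constant $c_i$ is $c(L)$ for a regular leaf $L\subset C_i$. We will see in Lemma \ref{lem:constants} that the choice of $L$ does not matter. In \cite{Toeben} the same integral carries a sign that accounts for orientations. With the orientations above no sign is needed.

\begin{lemma}\label{lem:Stokes}
If $\beta$ is a basic $(n-1)$-form on $N$, then $I_N(d\beta)=0$.
\end{lemma}
\begin{proof}
Insert the structure equation $d\omega_\F=\Omega-\frac12[\omega_\F,\omega_\F]$ into $d\nu_\pi$. The bracket terms vanish, because they have degree $\dim K+1$ in the components of $\omega_\F$. Every other term contains a curvature factor, and its product with $\pi^*\beta$ vanishes on $\whN$, because it has degree $n+1$ in the $n$ transverse directions of $N$. Therefore $d(\pi^*\beta\wedge\nu_\pi)=\pi^*d\beta\wedge\nu_\pi$. On invariant forms $d\iota_{\mathbf X}=(-1)^k\iota_{\mathbf X}d$, so the claim follows from Stokes' theorem on $W_N$.
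\end{proof}

\begin{prop}\label{prop:cutoff}
There is a function $\chi\in C_c^\infty(\Sigma)$ such that, for every $N$ as above and every basic form $\beta$ on $N$,
$$
I_N(\beta)=\int_{\Sigma_N}\chi\beta .
$$
In particular $c(L)=\sum_{y\in\Sigma_L}\chi(y)$ for every closed leaf $L$.
\end{prop}
\begin{proof}
The frame bundle $\pi:\whS=j^*\whM\to\Sigma$ is a complete transversal of $\whF$. Hence $\rho$ induces a surjective submersion $r:\whS\to W$. By Theorem \ref{thm:Molino}(2) the tangent spaces of its fibers are identified with $\mfa$, so each fiber carries the density $|\nu_\mfa|$.

Since $r$ is open and $W$ is compact, there is a nonnegative $f\in C_c^\infty(\whS)$ that does not vanish identically on any fiber. Its fiber integral is a smooth positive function on $W$. After dividing $f$ by this function we have
$$
\int_{r^{-1}(w)}f\,|\nu_\mfa|=1\qquad\text{for all }w\in W.
$$
We define $\chi(x)=\int_{\pi^{-1}(x)}f\,|\nu_\pi|$.

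Let $\beta=h\vol_N$ with a basic function $h$. On $\pi^{-1}(\Sigma_N)=r^{-1}(W_N)$ consider the density $\mu=|\pi^*\vol_N\wedge\nu_\pi|$. With respect to $\pi$ it is the product of $|\nu_\pi|$ on the fibers and $|\vol_N|$ on the base. With respect to $r$ it is, by the definition of $\rho_\#$, the product of $|\nu_\mfa|$ on the fibers and $|\rho_\#(\pi^*\vol_N\wedge\nu_\pi)|$ on the base. The function $\pi^*h$ is constant on the fibers of both maps. Applying Fubini's theorem to each of them gives
\[
\int_{\Sigma_N}\chi\beta=\int_{\pi^{-1}(\Sigma_N)}f\,(\pi^*h)\,\mu=\int_{W_N}\rho_\#(\pi^*\beta\wedge\nu_\pi).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:constants}
The number $c(L)$ has the same value $c_i$ for all regular leaves $L\subset C_i$, and for every basic form $\beta$ on $C_i$
$$
\int_{\Sigma_{C_i}}\chi\beta=c_i\int_{C_i/\F}\beta .
$$
\end{lemma}
\begin{proof}
Over $B_i$ the projection $\Sigma_{C_i}\to C_i/\F$ is an orientation preserving local diffeomorphism with fibers $\Sigma_L$, and the preimage of $B_i$ has full measure. As $\chi$ has compact support, $c(L)=\sum_{y\in\Sigma_L}\chi(y)$ is locally on $B_i$ a finite sum of smooth functions. A change of variables yields
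$$
I_{C_i}(\beta)=\int_{\Sigma_{C_i}}\chi\beta=\int_{B_i}c\,\beta .
$$
A compactly supported form $\eta$ on $B_i$ defines a basic form on $C_i$. So Lemma \ref{lem:Stokes} gives $\int_{B_i}c\,d\eta=0$ for all such $\eta$, that is, $dc=0$. Since $B_i$ is connected, $c$ is constant.
\end{proof}

\section{The Gaussian limit}\label{sec:Gauss}
No foliation appears in this section. Let $X$ be a Killing field on an oriented Riemannian manifold $(V,g)$, which need not be complete. Put $\lambda=g(X,\cdot\,)$ and $d_X=d-\iota_X$, so that
$$
d_X\lambda=d\lambda-|X|^2 .
$$
As in Section \ref{sec:closed}, the zero set $Z$ of $X$ is a totally geodesic submanifold, and $L_X=-\nabla X$ restricts to a parallel skew-symmetric automorphism of $\nu Z$. We orient $Z$ and $\nu Z$ compatibly with $V$, and write $i:Z\to V$ for the inclusion and $\Omega^\perp$ for the curvature of $\nu Z$.

\begin{prop}[Bismut]\label{prop:Gauss}
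For every compactly supported form $\phi$ on $V$,
$$
\lim_{t\to\infty}\int_V e^{t\,d_X\lambda}\wedge\phi=\int_Z\frac{i^*\phi}{\Pf\big((\Omega^\perp+L_X)/2\pi\big)} .
$$
\end{prop}
\begin{proof}
If $\supp\phi$ misses $Z$, the integrand is a polynomial in $t$ times $e^{-t|X|^2}$, and the limit is zero. By a partition of unity we may therefore assume that $\phi$ is supported in a small relatively compact chart
$$
(x,y)\mapsto\exp_x\Big(\sum_a y_ae_a(x)\Big),\qquad x\in U\subset Z,\quad y\in\RR^{2m}\text{ small},
$$
where $e_1,\dots,e_{2m}$ is an oriented orthonormal frame of $\nu Z$. Let $A=A(x)$ be the matrix of $L_X$ in this frame. Let $\vartheta_{ab}=g(e_a,\nabla e_b)$ be the connection matrix on $U$, and put $Dy=dy+\vartheta y$.

The flow of $X$ fixes $Z$ and commutes with $\exp$, so $X=-\sum_a(Ay)_a\partial_{y_a}$. The rays $s\mapsto(x,sy)$ are geodesics, so $\nabla_{\partial_{y_b}}\partial_{y_a}=0$ at $y=0$. There we obtain $\partial_{y_b}\,g(\partial_{y_a},\partial_{x_l})=g(\partial_{y_a},\nabla_{\partial_{x_l}}\partial_{y_b})=\vartheta_{ab}(\partial_{x_l})$. Hence
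$$
g(\partial_{y_a},\partial_{y_b})=\delta_{ab}+O(|y|),\qquad
g(\partial_{y_a},\partial_{x_l})=(\vartheta(\partial_{x_l})y)_a+O(|y|^2),
$$
and consequently
\begin{equation}\label{eq:Taylor}
\lambda=\lambda_0+\sum_aO(|y|^2)\,dy_a+\sum_lO(|y|^3)\,dx_l,\qquad\lambda_0=-\langle Ay,Dy\rangle .
\end{equation}

We substitute $t=\eps^{-2}$ and pull back by the dilation $\delta_\eps(x,y)=(x,\eps y)$, which preserves $X$. The integrand becomes $e^{d_X\lambda_\eps}\wedge\delta_\eps^*\phi$ with $\lambda_\eps=\eps^{-2}\delta_\eps^*\lambda$. As $\eps\to0$ we have $\delta_\eps^*\phi\to i^*\phi$, and by \eqref{eq:Taylor} and Taylor's theorem $\lambda_\eps\to\lambda_0$ together with its derivatives. On the support of $\delta_\eps^*\phi$ the following bounds hold uniformly in $\eps\le1$. The coefficients of $\delta_\eps^*\phi$ are bounded, those of $d\lambda_\eps$ are $O(1+|y|^2)$, and $\iota_X\lambda_\eps\ge\kappa|y|^2$ for some $\kappa>0$. By dominated convergence the limit is
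$$
\int_{U\times\RR^{2m}}e^{d_X\lambda_0}\wedge i^*\phi .
$$

It remains to integrate over $\RR^{2m}$. Since $A$ is parallel and $D^2y=\Omega^\perp y$,
$$
d_X\lambda_0=\sum_{a,b}A_{ab}\,Dy_a\wedge Dy_b-\langle y,Py\rangle,\qquad P=A^{\mathsf T}(\Omega^\perp+A).
$$
The matrix $P$ is symmetric, because the parallel endomorphism $A$ commutes with $\Omega^\perp$ and both are skew. It is the sum of the positive definite matrix $A^{\mathsf T}A$ and a matrix of $2$-forms on $U$. The part of $e^{d_X\lambda_0}$ that contains all the $dy_a$ is
$$
2^m\Pf(A)\,e^{-\langle y,Py\rangle}\,dy_1\wedge\dots\wedge dy_{2m}.
$$
The formula $\int e^{-\langle y,Py\rangle}dy=\pi^m(\det P)^{-1/2}$ remains valid for our $P$, by Taylor expansion at $A^{\mathsf T}A$. The square root of $\det P$ with positive component of degree zero is $\Pf(A)\Pf(\Omega^\perp+A)$. So the integral over $\RR^{2m}$ equals $(2\pi)^m/\Pf(\Omega^\perp+A)$, as required.
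\end{proof}

\section{Localization of equivariant basic forms}\label{sec:localization}
\subsection{The localization formula}
We return to the foliation $\F$.

\begin{thm}[ABBV-type localization formula]\label{thm:main}
Let $\F$ be a transversely oriented Killing foliation on a connected manifold $M$, complete for a bundle-like metric, with $M/\oF$ compact. For every closed equivariant basic form $\omega$ we have
$$
\int_\F\omega=\sum_i c_i\int_{C_i/\F}\frac{i^*_{C_i}\omega}{e_\mfa(\nu C_i)}
$$
as rational functions on $\mfa$.
\end{thm}
\begin{proof}
Apply Lemma \ref{lem:generic} to $Q=\supp\chi$. It suffices to prove the formula for $X$ outside the resulting subspaces and outside the kernels of the weights, since these $X$ form a dense open subset of $\mfa$.

The $1$-form $\lambda=g(X^*,\cdot\,)$ is basic. It is invariant under the Killing field $X^*$, so $d_X^2\lambda=0$. Thus the basic form $\beta_t=e^{t\,d_X\lambda}\wedge\omega(X)$ satisfies
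$$
d_X\beta_t=0,\qquad\frac{d}{dt}\beta_t=d_X(\lambda\wedge\beta_t).
$$
There are no nonzero basic forms of degree $q+1$, so the component of degree $q$ of $d_X(\lambda\wedge\beta_t)$ is the differential of a basic form. By Lemma \ref{lem:Stokes}, $\int_\F\beta_t$ does not depend on $t$. We now use in turn Proposition \ref{prop:cutoff}, Proposition \ref{prop:Gauss} with $V=\Sigma'$ and $\phi=\chi\,\omega(X)$, and Lemma \ref{lem:constants}:
\begin{align*}
\int_\F\omega(X)&=\lim_{t\to\infty}\int_\F\beta_t
=\lim_{t\to\infty}\int_{\Sigma'}e^{t\,d_X\lambda}\wedge\chi\,\omega(X)\\
&=\sum_i\int_{\Sigma_{C_i}}\chi\,\frac{i^*_{C_i}\omega(X)}{e_\mfa(\nu C_i)(X)}
=\sum_ic_i\int_{C_i/\F}\frac{i^*_{C_i}\omega(X)}{e_\mfa(\nu C_i)(X)}.\qedhere
\end{align*}
\end{proof}

\begin{remark}
The same proof gives the version in \cite{GNT}. There $M$ and $\F$ are oriented, and $\int_\F$ is replaced by $\beta\mapsto\int_M\eta\wedge\beta$, where $\eta$ is a compactly supported form of degree $\dim\F$ such that $d\eta$ vanishes whenever all but one of its arguments are tangent to $\F$. Put $I_N(\beta)=\int_N\eta\wedge\beta$. Lemma \ref{lem:Stokes} holds because $d\eta\wedge\beta=0$ on $N$ for a basic $(n-1)$-form $\beta$. For Proposition \ref{prop:cutoff}, let $\Sigma$ consist of the transversals of a foliation atlas, split $\eta$ by a subordinate partition of unity, and let $\chi$ be the integral of the pieces over the plaques. Nothing else changes, and $c_i=\int_L\eta$ for a regular leaf $L\subset C_i$.
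\end{remark}

\subsection{Basic characteristic numbers}
Let $q$ be even and let $p$ be an $\SOq$-invariant homogeneous polynomial of degree $q/2$ on $\soq$. The Bianchi identity and \eqref{eq:Killing} give $(\nabla-\iota_X)(\Omega+L_X)=0$. Hence $p(\Omega+L_X)$ is a closed equivariant basic form, as in \cite{BV}. Its component of degree $q$ is $p(\Omega)$, so its transverse integral is the basic characteristic number $\int_\F p(\Omega)$, for every $X$.

\begin{cor}
Under the assumptions of Theorem \ref{thm:main}, for every $X\in\mfa$ on which no weight vanishes,
$$
\int_\F p(\Omega)=\sum_ic_i\int_{C_i/\F}\frac{i^*_{C_i}\,p(\Omega+L_X)}{e_\mfa(\nu C_i)(X)} .
$$
If the closed leaves $L_i$ are isolated, then
$$
\int_\F p(\Omega)=\sum_i(-1)^{q/2}c_i\,\frac{p(L_X)|_{L_i}}{\prod_{\alpha\in\Delta_i}\alpha(X)} .
$$
\end{cor}
\begin{proof}
The first formula is Theorem \ref{thm:main} for $\omega(X)=p(\Omega+L_X)$. If $C_i=L_i$, then $C_i/\F$ is a positively oriented point, and basic forms of positive degree restrict to zero on $L_i$. The numerator reduces to $p(L_X)$ and the denominator to $(-1)^{q/2}\prod_{\alpha\in\Delta_i}\alpha(X)$.
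\end{proof}

\end{document}
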